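\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\sm}{\setminus}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\renewcommand{\Im}{\operatorname{Im}}

\title[Rigidity of Siegel Polynomials: a Short Proof]{A Short Proof of Rigidity for Bounded-type Siegel Polynomials}
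\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach and Yang proved that a non-renormalizable polynomial of degree $d\ge2$ with a fixed Siegel disk of bounded type has the following properties.
\begin{enumerate}
\item[(A)] Its Julia set has trivial fibers and is locally connected.
\item[(B)] Its Julia set carries no invariant line field.
\item[(C)] It is determined by its combinatorics up to affine conjugacy.
\end{enumerate}
We give a shorter proof. We cut the plane along all external rays that land on the Siegel boundary, and we classify orbits rather than critical points. Box mappings are then needed only with finitely many branches and a connected range, and no quasiconformal map has to be constructed on a Siegel puzzle piece.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rigidity problem asks whether a polynomial can be recovered from its combinatorics. Douady and Hubbard \cite{DH} singled out polynomial-like restrictions as the way in which one system can sit inside another, so the basic case is that of maps with no such restriction. When all cycles are repelling, this case was settled in degree two by Yoccoz \cite{H}. The Covering Lemma \cite{KL} and the enhanced nest \cite{KSS} later led to the solution for unicritical maps \cite{AKLS} and for all polynomials \cite{KvS}.

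Suppose instead that $f$ has a fixed Siegel disk $\Delta$ whose rotation number is of \emph{bounded type}, that is, has bounded partial quotients. By work of Douady, Ghys, Herman, \'Swi\c atek, Zakeri, Shishikura and G.~Zhang, the curve $\partial\Delta$ is a quasi-circle through a critical point; see \cite{Zh}. Petersen \cite{Pe} proved that in degree two the Julia set is locally connected and has zero area. In higher degree, other critical orbits may accumulate on $\partial\Delta$. Yang \cite{Y} showed that puzzle pieces nevertheless shrink along $\partial\Delta$, and Yang and R.~Zhang \cite{YZ} obtained rigidity for cubic maps. Drach and Yang \cite{DY} then treated all degrees. They call $f$ \emph{atomic} if it has no nontrivial polynomial-like restriction with connected filled Julia set. The purpose of this paper is to give a simpler proof of their theorem.

\begin{mainthm}[Drach--Yang]
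Let $f$ be an atomic Siegel polynomial of bounded type and degree $d\ge2$, with Julia set $J$.
\begin{enumerate}[\rm (A)]
\item Every point of $J$ has a trivial fiber, and $J$ is locally connected.
\item There is no invariant line field on $J$.
\item Every atomic Siegel polynomial of bounded type that is combinatorially equivalent to $f$ is affinely conjugate to $f$.
\end{enumerate}
\end{mainthm}

Fibers are defined in Section~\ref{sec:prelim}. Combinatorial equivalence is that of \cite{DY}. We recall it in Section~\ref{sec:trees}, where we also spell out some conventions that are implicit there.

From \cite{DY} we take only definitions. We use three earlier theorems that are also inputs to that paper: the quasi-circle theorem, Yang's theorem, and the Kozlovski--van Strien theorem on box mappings. The last is needed only for finitely many branches.

The proof in \cite{DY} builds one box mapping around all free critical points. It requires a study of critical recurrence, the Two Children Lemma, and a verification of dynamical naturality. For (C) it adds a theory of tree covers, quasiconformal boundary markings made in a Blaschke model, and the Spreading Principle. We need none of these. Our only estimate near $\partial\Delta$ comes from the maximum principle, and it replaces the theorem of McMullen type \cite{McM} quoted in \cite{DY}.

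\subsection{Outline of the proof}

\begin{enumerate}
\item \emph{A puzzle without periodic boundary points} (Section~\ref{sec:prelim}). The pieces of depth $0$ are the wakes attached to $\Delta$. Since the rotation has no periodic points, every return domain is compactly contained in its piece. Wakes are used in \cite{RY, YZ}, and the benefit of an aperiodic boundary appears in an argument of Levin in \cite[\S2.2]{KvS}.

\item \emph{Finitely many return domains} (Section~\ref{sec:box}). Any finite set of return domains defines a box mapping to which \cite{KvS} applies, wherever the critical points of $f$ may be.

\item \emph{Pulling back along $\partial\Delta$} (Section~\ref{sec:circle}). Such pullbacks shrink at a definite rate. This is a variant of the complex bounds of \cite{Pe, Ya, dFdM, ESY}. The method, Poincar\'e neighborhoods with summable errors, comes from those papers.

\item \emph{Covering the Julia set} (Section~\ref{sec:cover}). An orbit that uses finitely many return domains falls under (2). Any other orbit reaches each new domain with bounded degree; compare \cite{KSS, QY}. Together with (3), this covers such orbits by sets with square-summable diameters. Parts (A) and (B) follow in Section~\ref{sec:AB}.

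\item \emph{Topological rigidity} (Section~\ref{sec:trees}). The conjugacy is obtained by lifting along trees, as in \cite{DY}, but from a single lemma.

\item \emph{Conformal rigidity} (Section~\ref{sec:C}). We check on lines that this conjugacy is itself holomorphic. The argument combines Rickman's gluing lemma \cite{Ri} with a summation in the style of Jones and Smirnov \cite{JS}.
\end{enumerate}

\section{Some preliminaries}\label{sec:prelim}

Let $f$ be a polynomial of degree $d\ge2$ with a Siegel disk $\Delta$ of bounded type about the fixed point $0$. Write $K$ for its filled Julia set, $J=\partial K$, and $G$ for the Green function (the potential). We assume that $f$ is \emph{atomic}: no iterate has a polynomial-like restriction whose filled Julia set is connected, contains a critical point of $f$, and differs from $K$.

\begin{thm}[Shishikura, Zhang \cite{Zh}]\label{thm:quasi}
The curve $\partial\Delta$ is a quasi-circle, and $f$ has a critical point on it. \qed
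\end{thm}

The set $K$ is connected. Otherwise the component of $\{G<\eps\}$ containing $\Delta$ would, for small $\eps$, give a forbidden restriction. Let $R_t$ be the external ray of angle $t$. A \emph{bubble} is a component of some $f^{-n}(\Delta)$. Put
\[
K^*:=K\sm\bigcup_{n\ge0}f^{-n}(\overline\Delta).
\]
We allow a continuum to be a single point.

The puzzle of \cite{Y, DY} starts from the union of $\overline\Delta$, the invariant chains of closed bubbles issuing from it, their landing points, the finitely many rays landing there, and an equipotential. We call the bounded complementary components of the $n$th preimage of this set \emph{bubble pieces} of depth $n$. A \emph{nest} is the intersection of the closures of a decreasing sequence of bubble pieces, one of each depth. The \emph{fiber} of $z\in J$ is the union of the nests containing $z$. It is \emph{trivial} if it equals $\{z\}$.

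\begin{thm}[Yang \cite{Y}]\label{thm:yang}
A nest that meets $\partial\Delta$ is a single point. \qed
\end{thm}

\begin{cor}\label{cor:imp}
If the impression of an external ray meets $\partial\Delta$, then it is a single point.
\end{cor}

\begin{proof}
The bubble pieces adjacent to the tail of the ray from the left and from the right define two nests, possibly equal. Their union contains the impression, and both contain the accumulation set of the ray. One of them meets $\partial\Delta$, so it is a point of $\partial\Delta$. The other contains this point, so it is the same point.
\end{proof}

\subsection{The wake puzzle}

Let $\Theta$ be the set of angles whose impressions meet $\partial\Delta$. It is closed and forward invariant. By Corollary~\ref{cor:imp}, the inverse B\"ottcher map extends continuously to every point of $\Theta$. The landing map $\Theta\to\partial\Delta$ is onto and weakly preserves cyclic order. So if $(t,t')$ is a complementary interval of $\Theta$, then $R_t$ and $R_{t'}$ land at a common point. The open sector that they cut off from $\Delta$ is a \emph{wake}. The landing point is its \emph{base}, the length $w$ of $(t,t')$ is its \emph{width}, and its intersection with $\{G<w\}$ is its \emph{lower part}.

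\begin{lem}[Wakes]\label{lem:wakes}
\leavevmode
\begin{enumerate}
\item The wakes are the components of the complement of $\overline\Delta\cup\bigcup_{t\in\Theta}R_t$.
\item The diameter of the lower part tends to $0$ with the width.
\item The orbit of every base contains a critical point. Hence an orbit on $\partial\Delta$ contains only finitely many bases.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A component that meets the basin of infinity is a wake. Any other component would be a bounded open set outside $\Delta$ with boundary in $\partial\Delta$, which is impossible.

(2) This follows from the continuity of the inverse B\"ottcher map at the compact set $\Theta$.

(3) Near a non-critical base $x$, the map $f$ is a homeomorphism preserving $\Delta$ and the family of rays. It therefore takes the germ of a wake at $x$ to the germ of a wake at $f(x)$, and multiplies the width by $d$ modulo $1$. An orbit without critical points would give an infinite sequence of distinct wakes. Their widths would tend to $0$ and yet eventually be multiplied by $d$ at each step.
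\end{proof}

A \emph{piece of depth $0$} is the intersection of a wake with $\{G<1\}$. A \emph{piece of depth $n$} is a component of the preimage of such a piece under $f^n$. Pieces are Jordan domains. By Lemma~\ref{lem:wakes}(1), any two are nested or disjoint, and a continuum $E\subset K^*$ lies in a unique piece $P_n(E)$ of each depth $n$. The \emph{return domains} of a piece $V$ are the components of the domain of the first return map to $V$. They are pieces.

\begin{lem}[Compact containment]\label{lem:compact}
Let $V$ be a piece of depth $0$, and let $P\subset V$ be a piece of depth $n\ge1$. If $f^n(P)=V$, or if $n$ is large enough in terms of $V$, then $P\Subset V$.
\end{lem}

\begin{proof}
Let $x$ be the base of $V$. A point of $\partial P\cap\partial V$ has potential less than $1$, so it is $x$ or lies on a ray landing at $x$. Its image under $f^n$ lies on $\partial f^n(P)$. Hence $f^n(x)$ is the base of $f^n(P)$. But $f^n(x)\ne x$, and for large $n$ the point $f^n(x)$ is not a base.
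\end{proof}

In Sections~\ref{sec:box} and~\ref{sec:cover} we fix an \emph{admissible conjugacy} $h$. By this we mean a homeomorphism of $\C$ that fixes $0$, is conformal off $J$, and conjugates $f$ to an atomic Siegel polynomial $\tf$ of bounded type. It preserves potentials, wakes, pieces and local degrees, and it is a rotation in the linearizing coordinates. For (A) and (B) we only need $h=\mathrm{id}$.

\section{Finite box mappings}\label{sec:box}

A \emph{finite box mapping} is a holomorphic map $F\colon U\to V$ of the following kind. The range $V$ is a smoothly bounded Jordan domain. The domain $U\Subset V$ is a finite union of such domains with disjoint closures, each mapped properly onto $V$. We write $K_F:=\bigcap_nF^{-n}(V)$.

\begin{thm}[Kozlovski--van Strien \cite{KvS}; see {\cite[Theorem 6.1]{CDKvS}}]\label{thm:kvs}
Let $F$ be a finite box mapping. Suppose that no iterate of $F$ has a polynomial-like restriction of degree at least $2$ with connected filled Julia set.
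\begin{enumerate}
\item The components of $F^{-n}(V)$ containing a given point of $K_F$ shrink to that point.
\item There is no invariant line field on $K_F$.
\item Let $H$ be an orientation-preserving topological conjugacy from $F$ to another finite box mapping. If $H$ is a diffeomorphism on $\overline V\sm U$, then some quasiconformal conjugacy agrees with $H$ on $V\sm U$. \qed
\end{enumerate}
\end{thm}

The further hypotheses in these references (repelling cycles, dynamical naturality, open sets of escaping points in all pieces) are automatic in this setting. The combinatorial equivalence required for (3) is provided by $H$. The conjugacy in (3) is in fact $H$ itself, since by uniqueness of lifts the two agree on the dense set $V\sm K_F$.

Let $V$ be a piece of depth $0$, and let $F\colon U\to V$ be the first return map restricted to finitely many return domains. We call $K_F$ a \emph{set of finite type}. There are countably many such sets.

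\begin{prop}[Sets of finite type]\label{prop:finite}
A set $K_F$ of finite type is totally disconnected and carries no $F$-invariant line field. On $K_F$, the map $h$ coincides with a quasiconformal map $\Phi$ defined near $K_F$, and $\bar\partial\Phi=0$ almost everywhere on $K_F$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:compact}, $U\Subset V$. The critical orbits of $F$ meet $V\sm U$ in a finite set $Q$. Choose a smoothly bounded Jordan domain $V'\Subset V$ containing $\overline U\cup Q$, and put $U':=F^{-1}(V')$. Then $F\colon U'\to V'$ is a finite box mapping with the same set $K_F$.

Suppose an iterate of $F$ has a polynomial-like restriction $f^p\colon A_1\to A_0$ of degree at least $2$ with connected filled Julia set $L$. Some $f^j(L)$ with $0\le j<p$ contains a critical point of $f$. If $A_2\subset A_1$ is the preimage of $A_1$, then $f^p\colon f^j(A_2)\to f^j(A_1)$ is polynomial-like with filled Julia set $f^j(L)\not\ni0$. This contradicts atomicity. So Theorem~\ref{thm:kvs} applies and gives the first assertion.

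An isotopy of $h$ that is compactly supported in $V\sm\overline U$ and constant on $Q$ lifts under all iterates of $F$. The result is a new conjugacy which maps each component of each $F^{-n}(V)$ onto the same set as $h$ does. By Theorem~\ref{thm:kvs}(1), it is continuous and equal to $h$ on $K_F$.

Homeomorphisms of surfaces can be smoothed by isotopy. So we may first make the conjugacy a diffeomorphism near $\partial V'$, and hence near $\partial U'$. A second isotopy, supported in $V'\sm\overline{U'}$ and lifted in the same way, makes it a diffeomorphism on $\overline{V'}\sm U'$. By Theorem~\ref{thm:kvs}(3), the resulting conjugacy $\Phi$ is quasiconformal. Its Beltrami coefficient is $F$-invariant, so it vanishes almost everywhere on $K_F$.
\end{proof}

\section{Pulling back along the Siegel boundary}\label{sec:circle}

Identify $\Omega:=\C\sm\overline\Delta$ conformally with $\bbH/\Z$. All estimates in this section are local, and we make them in the upper half-plane $\bbH$. Thus $|I|$ is the Euclidean length of an arc $I\subset\partial\Delta$ in this coordinate, and $\omega(z,I)$ is its harmonic measure in $\bbH$. The letters $C$ and $\kappa$ denote large and small positive constants.

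For $x\in\partial\Delta$ and an interval $A\subset\R$, let $x\oplus A$ be the arc obtained by rotating $x$ through the angles in $A$, in the linearizing coordinate. Let $D(x,r)\subset\bbH$ be the half-disk with diameter $x\oplus[-r,r]$. Let $\rho(z,x)$ be the least $r$ with $z\in\overline{D(x,r)}$. On $\partial\Delta$ this is the angular distance, which $f$ preserves. Bounded type gives the following.
\begin{equation}\label{eq:bt}
\parbox{0.8\textwidth}{Any $n$ consecutive points of an orbit on $\partial\Delta$ are $\kappa/n$-separated and $C/n$-dense in the angular distance.}
\end{equation}

A \emph{cone} at $x$ is a set $\{\Im z\ge\alpha|z-x|\}$ with $\alpha>0$. We regard cones with the same $\alpha$ as the same. Let $q(x,r)$ be the point vertically above $x$ with $\rho(q(x,r),x)=r$. By Theorem~\ref{thm:quasi}, the two coordinates on $\partial\Delta$ differ by a quasisymmetric map. So $z$ is at bounded hyperbolic distance from $q(x,r)$ if and only if it lies in a fixed cone at $x$ and $\rho(z,x)\asymp r$.

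\begin{lem}[Near a critical point]\label{lem:crit}
Let $c\in\partial\Delta$ be critical, and put $v:=f(c)$.
\begin{enumerate}
\item If $w\in\Omega$ is close to $c$ and $f(w)\notin\Delta$, then $\rho(w,c)\asymp\rho(f(w),v)$.
\item If moreover $f(w)$ lies on $\partial\Delta$ or in a fixed cone at $v$, then $w$ lies in a fixed cone at $c$.
\item For small $r$, the set $f^{-1}(\Delta)\cap\Omega$ contains a hyperbolic disk of definite radius at bounded distance from $q(c,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a quasiconformal chart $\chi$ centered at $v$ in which $\Delta$ is a half-plane. Then $\chi\circ f=\zeta^m$ for a quasiconformal chart $\zeta$ centered at $c$, where $m\ge2$. In this chart $f^{-1}(\Delta)$ consists of every second one of $2m$ equal sectors, and $\Delta$ is one of them. Both charts are quasisymmetric with respect to the coordinate of $\bbH$, which gives (2) and (3). For (1), compare $w$ with a point $t\in\partial\Delta$ such that $|\zeta(t)|=|\zeta(w)|$, and use $\rho(t,c)=\rho(f(t),v)$.
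\end{proof}

We call the images of the critical points on $\partial\Delta$ \emph{singular points}. Fix a strip $S=\{0<\Im z<y_0\}$ free of critical values. On a closed arc between consecutive singular points, the inverse of $f|_{\partial\Delta}$ extends to a branch $g\colon S\to\bbH$ of $f^{-1}$, continuous up to $\R$. We call $g$ a \emph{circle branch}. Real points just \emph{beyond} the ends of the arc are sent by $g$ into $\Omega$.

\begin{prop}[Rate of shrinking]\label{prop:shrink}
There are $r_0, C>0$ with the following property. Let $x_j\in\partial\Delta$ satisfy $f(x_{j+1})=x_j$, and let $g_j$ be circle branches with $g_j(x_j)=x_{j+1}$. If $z_0\in\Omega$ and $r:=\rho(z_0,x_0)\le r_0$, then all points $z_{j+1}:=g_j(z_j)$ are defined, and
\[
\rho(z_j,x_j)\le C\min\{r,\,1/(j+1)\}.
\]
If $z_0$ lies in a cone at $x_0$, then every $z_j$ lies in a cone at $x_j$ that depends only on the first cone.
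\end{prop}

\begin{proof}
We will find $M$ such that, for small $r$, there is a time $j^*\le M/r$ with two properties.
\begin{itemize}
\item $\rho(z_{j^*},x_{j^*})\le r/2$, and $z_{j^*}$ lies in a cone that depends only on $f$.
\item For $j\le j^*$ we have $\rho(z_j,x_j)\le Cr$, and the assertion about cones holds.
\end{itemize}
This suffices, because we can restart at $j^*$ and repeat. The starting value of $\rho$ at least halves each time, so a stage that starts with the value $r'$ ends by time $2M/r'$.

\smallskip\noindent
\emph{Step 1: one pullback.} Let $P$ and $P_S$ be the Poisson kernels of $\bbH$ and $S$. For $t\in\R$, the maximum principle gives $P(z,t)-P_S(z,t)\le\Im z/(\pi y_0^2)$. Hence, for any arcs $I$ and $I'$,
\begin{equation}\label{eq:max}
\omega(g_j(z),I')\ge\int_I\omega(g_j(t),I')\Bigl(1-\frac{|z-t|^2}{y_0^2}\Bigr)P(z,t)\,dt.
\end{equation}
We use this only for $j\le M/r$ and $z,t\in\overline{D(x_j,Lr)}$, where $L=L(M)\ge3$ is chosen in Step~2. By \eqref{eq:bt}, the arcs $x_j\oplus[-Lr,Lr]$ have overlap bounded in terms of $M$ and $L$. So the sum of their squared lengths tends to $0$ with $r$. For small $r$, the factors in parentheses therefore cost at most a factor $2$ over all steps together. We omit them below.

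Put $u_j(A):=\omega(z_j,x_j\oplus A)$, and let $\hat A$ be the convex hull of $A\cup\{0\}$. Call step $j$ \emph{singular for $A$} if $x_j\oplus\hat A$ contains a singular point $v$, and \emph{regular} otherwise.
\begin{enumerate}[\rm(a)]
\item At a regular step, $u_{j+1}(A)\ge u_j(A)$.
\item At a singular step, $u_{j+1}(A')\ge\kappa u_j(A)$. Here $A'\subset A$ is an interval of length comparable to that of $\hat A$. We require that either $A'=A$, or $v\in x_j\oplus A'$ and $x_j\oplus(A\sm A')$ lies beyond $v$.
\item Let step $j$ be regular for $A=[-s,s]$, where $s\le r/4$. Suppose that $\rho(z_j,x_j)\ge r/2$ and that $\rho(v,x_j)\le r$ for a singular point $v$. Then $u_{j+1}(A)\ge(1+\kappa)u_j(A)$, with $\kappa$ independent of $s$.
\end{enumerate}

Claim (a) is immediate from \eqref{eq:max}. For the other two, put $c:=g_j(v)$.

For (b), let $t\in x_j\oplus A$. If $t$ is not beyond $v$, then $g_j(t)\in x_{j+1}\oplus A'$. If it is, put $\tau:=\rho(t,v)$. By Lemma~\ref{lem:crit}, $g_j(t)$ is at bounded distance from $q(c,\tau)$. The arc $x_{j+1}\oplus A'$ comes within angular distance $\tau$ of $c$ and has angular length at least $\kappa\tau$. In both cases this arc has definite harmonic measure at $g_j(t)$, and \eqref{eq:max} gives (b).

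For (c), write $I_j:=x_j\oplus A$, and let $I$ be the arc of points $t$ beyond $v$ with $r\le\rho(t,v)\le2r$. By Lemma~\ref{lem:crit}, $g_j(I)$ is at bounded distance from $g_j(q)$, where $q:=q(v,r)$. Harnack's inequality and (a), applied to $q$, give
\[
\omega(g_j(t),I_{j+1})\ge\kappa\,\omega(q,I_j)\asymp|I_j|/|I|\qquad(t\in I).
\]
Since $\rho(z_j,x_j)\ge r/2$, we have $|z_j-t|\le C|z_j-t'|$ for $t\in I$ and $t'\in I_j$. Thus $\omega(z_j,I)/|I|\ge\kappa u_j(A)/|I_j|$. So in \eqref{eq:max}, integration over $I_j$ contributes $u_j(A)$, and integration over the disjoint arc $I$ adds at least $\kappa u_j(A)$.

\smallskip\noindent
\emph{Step 2: the orbit stays at scale $r$.} Up to time $M/r$, only $O(M)$ steps are singular for subintervals of $[-2r,2r]$. Since $u_0([-r,r])=1/2$, claims (a) and (b) give $u_j([-r,r])\ge\kappa(M)$. Hence $\rho(z_j,x_j)\le C(M)r$. We take $L>C(M)$, which justifies the use of \eqref{eq:max} by induction on $j$.

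Similarly, $u_0(B)\ge\kappa$ for one of the two intervals $B=\pm[r/2,2r]$, so $u_j(B)\ge\kappa(M)$ for $j\le M/r$.

By \eqref{eq:bt} there is $j_1\le C/r$ such that, before time $j_1$, a singular point has appeared both in $x_j\oplus(0,r/4)$ and in $x_j\oplus(-r/4,0)$. At two such steps we use (b) to shorten $[-r,r]$, once on each side. This gives $u_j([-r/4,r/4])\ge\kappa(M)$ for $j_1\le j\le M/r$.

The arcs $x_j\oplus B$ and $x_j\oplus[-r/4,r/4]$ and the gap between them have comparable lengths. As both arcs have definite harmonic measure at $z_j$, this point lies within distance $C(M)$ of $q(x_j,r)$ for $j_1\le j\le M/r$. At $j=j_1$ the bound does not depend on $M$. If $z_0$ lies in a cone, then $u_0([-r/4,r/4])$ is already bounded below. In that case the same conclusion holds from $j=0$ on, with a bound that also depends on the cone.

\smallskip\noindent
\emph{Step 3: the orbit enters $\overline{D(x_j,r/2)}$.} Let $A:=[-r/M,r/M]$. By Step~2 and quasisymmetry, $u_{j_1}(A)\ge\kappa M^{-C}$. Consider the steps from $j_1$ to $M/r$. By \eqref{eq:bt}, at most $C$ of them are singular for $A$, and at least $\kappa M-C$ have a singular point within angular distance $r$ of $x_j$. These constants do not depend on $M$. If $\rho(z_j,x_j)\ge r/2$ throughout, then at the end
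\[
1\ge u_j(A)\ge\kappa M^{-C}(1+\kappa)^{\kappa M}.
\]
This is false for large $M$. So there is $j^*\in[j_1,M/r]$ with $\rho(z_{j^*},x_{j^*})\le r/2$, and Step~2 gives the remaining properties.
\end{proof}

\begin{cor}[Wakes are non-tangential]\label{cor:cone}
There are a cone and a radius $r>0$ such that, for every wake $W$ with base $x$, the set $W\cap D(x,r)$ lies in that cone at $x$.
\end{cor}

\begin{proof}
For small $\eta$, the parts of the rays $R_t$, $t\in\Theta$, below potential $\eta$ are uniformly close to their landing points. Their points of potential in $[\eta/d,\eta]$ form a compact subset of $\Omega$, so they lie in a fixed cone. Every lower point is obtained from one of these by pulling back along such rays. At most $d-1$ steps occur at critical landing points, and the others are made by circle branches. By Proposition~\ref{prop:shrink} and Lemma~\ref{lem:crit}(2), all these tails lie in a fixed cone.

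For small $r$, the two components of $D(x,r)$ outside this cone therefore miss $\partial W$. They are adjacent to arcs of $\partial\Delta$, so they miss $W$.
\end{proof}

\section{Covering the Julia set}\label{sec:cover}

Call a countable family of sets $X$ \emph{summable} if
\[
\sum_X\bigl((\diam X)^2+(\diam h(X))^2\bigr)<\infty.
\]
Such families come from the following area argument.

\begin{lem}[Pullbacks of bounded degree]\label{lem:sum}
Let $Y$ be a bounded topological disk, and let $Z_a\subset Y$ be domains of bounded hyperbolic diameter in $Y$. Suppose that the $Z_a$ contain pairwise disjoint hyperbolic disks $O_a$ of a fixed radius, and that no orbit visits $\bigcup O_a$ twice. Fix $N$. Let $X$ run over the components of all sets $f^{-m}(Z_a)$ that lie in a component $Y'$ of $f^{-m}(Y)$ with $\deg(f^m|_{Y'})\le N$. Then $\sum(\diam X)^2<\infty$.
\end{lem}

\begin{proof}
A Blaschke product of degree at most $N$ has modulus close to $1$ at points hyperbolically far from all its zeros. So $X$ has bounded hyperbolic diameter in $Y'$. By the Schwarz lemma, $X\cap f^{-m}(O_a)$ contains a hyperbolic disk of $Y'$ of fixed radius. The Koebe theorem gives $(\diam X)^2\le C\area(X\cap f^{-m}(O_a))$. The sets on the right are pairwise disjoint and lie in a bounded region.
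\end{proof}

\begin{thm}[Covering theorem]\label{thm:cover}
There are countably many summable families with the following property. Every continuum $E\subset K^*$ has a forward iterate that lies either in a set of finite type, or in infinitely many members of one of these families.
\end{thm}

\begin{proof}
Put $E_n:=f^n(E)$, and let $x_n$ be the base of the wake containing $E_n$. By Lemma~\ref{lem:wakes} and its proof, the lower part of each wake is the image, under a circle branch, of the lower part of a wake $d$ times as wide. This fails for only finitely many wakes, which we call \emph{exceptional}. Widths cannot grow forever, so $E_n$ lies in an exceptional wake infinitely often. In particular, some piece $V$ of depth $0$ contains infinitely many $E_n$.

\smallskip\noindent
\emph{Case 1: the $E_n$ meet only finitely many return domains of $V$.} Then some $E_n$ lies in a set of finite type.

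\smallskip\noindent
\emph{Case 2: the $E_n$ meet infinitely many return domains of $V$, and $\dist(E_n,\partial\Delta)\not\to0$.} By Lemma~\ref{lem:compact}, there is $N$ such that the pieces of depth $N$ containing critical points are at positive distance from $\partial\Delta$. Take a rational $\delta>0$ smaller than this distance and than $\limsup\dist(E_n,\partial\Delta)$.

Let $U$ be a return domain with return time $p$, and let $n$ be the first time at which $E_n\subset U$. The pullbacks of $U$ along $E_0,\dots,E_n$ are pairwise disjoint, since two nested ones would give an earlier visit to $U$. For the same reason, $f(U),\dots,f^p(U)=V$ are pairwise disjoint. So the orbit of $P_{n+p}(E)$ meets each critical point at most twice before time $n+p$, and $f^{n+p}$ has degree at most $4^{d-1}$ on this piece.

Let $m\ge n+p$ be the first time at which $\dist(E_m,\partial\Delta)\ge\delta$. For $n+p\le i\le m-N$, the piece $P_{m-i}(E_i)$ contains no critical point, by the choice of $\delta$. Thus $f^m$ has degree at most $4^{d-1}d^N$ on $P_m(E)$. As $U$ varies we obtain infinitely many such $m$.

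The compact set $K_\delta:=\{z\in K:\dist(z,\overline\Delta)\ge\delta\}$ is covered by finitely many pieces of depth $0$. One of them, say $Y$, contains $E_m$ for infinitely many of these $m$. Choose a domain $Z\Subset Y$ that contains $K_\delta\cap Y$ and a disk $O\subset\{1/d<G<1\}$. Apply Lemma~\ref{lem:sum} to $Z\subset Y$ and to $h(Z)\subset h(Y)$. We obtain a summable family, depending only on $Y$ and $\delta$, with infinitely many members containing $E$.

\smallskip\noindent
\emph{Case 3: $\dist(E_n,\partial\Delta)\to0$.} We first show that $\diam(E_n\cup\{x_n\})\to0$. By Lemma~\ref{lem:wakes}(2), it suffices to consider the times at which $E_n$ lies in one given wake, with base $x$. Along these times $\dist(E_n,x)\to0$. Choose $k$ such that $f^k(x)$ is not a base. The sets $E_{n+k}$ approach $f^k(x)$, so they lie in wakes whose widths tend to $0$. Hence $\diam E_{n+k}\to0$, and so $\diam E_n\to0$.

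Suppose that $n$ is large and $x_n$ is not critical. Then $x_{n+1}=f(x_n)$, and the corresponding circle branch maps $E_{n+1}$ onto $E_n$. For non-exceptional wakes this holds by definition. For the others it holds because $f$ is injective near $x_n$.

Let $n_0<n_1<\cdots$ be the large times at which $x_n$ is critical. There are infinitely many by Lemma~\ref{lem:wakes}(3). Put
\[
c_i:=x_{n_i},\qquad k_i:=n_{i+1}-n_i,\qquad s_i:=\rho(x_{n_i+1},f(c_i)).
\]
Then $s_i\to0$. Let $\beta_i$ be the branch of $f^{-k_i}$ taking $E_{n_{i+1}}$ to $E_{n_i}$. It consists of $k_i-1$ circle branches followed by one branch near $f(c_i)$. By Proposition~\ref{prop:shrink} and Lemma~\ref{lem:crit}(1), it is defined on a half-disk of fixed size at $c_{i+1}$, and
\begin{equation}\label{eq:rec}
\rho(\beta_i(z),c_i)\le C\bigl(s_i+\min\{\rho(z,c_{i+1}),1/k_i\}\bigr).
\end{equation}
The angular distance from $f^{k_i}(c_i)$ to $c_{i+1}$ is $s_i$. Among any $d$ consecutive points $c_i$, two coincide. So \eqref{eq:bt} gives $\eps=\eps(f)>0$ such that
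\begin{equation}\label{eq:window}
\max s_i\cdot\max k_i\ge\eps\quad\text{over any $d$ consecutive indices.}
\end{equation}

This has two consequences. First, since $s_i\to0$, any $d$ consecutive late indices include one with $k_i$ large. At that index the right side of \eqref{eq:rec} is small. Hence there is $r_*=r_*(f)>0$ such that, if $n_0$ is taken large enough, every composition $\beta_0\circ\dots\circ\beta_{i-1}$ is defined on $D(c_i,r_*)$.

Second, there are infinitely many $l\ge d$ with $k_l=\max_{i\le l}k_i$. For such an $l$, let $i\le l$ be the last index with $s_i\ge\eps/k_l$. By \eqref{eq:window}, $i>l-d$. Applying \eqref{eq:rec} at the indices $l,l-1,\dots,i$ gives $\rho(z,c_i)\le Cs_i$ for all $z\in E_{n_i}$. On the other hand, $f(z)$ lies in a fixed cone at $x_{n_i+1}$ by Corollary~\ref{cor:cone}. So $\rho(f(z),f(c_i))\ge\kappa s_i$, and Lemma~\ref{lem:crit}(1) gives $\rho(z,c_i)\asymp s_i$. Also $z$ lies in a fixed cone at $c_i$. Therefore $E_{n_i}$ is at bounded hyperbolic distance from $q(c_i,s_i)$, for infinitely many $i$. The numbers $k_i$ and $s_i$ are the same for $h(E)$. So at the same indices, $h(E_{n_i})$ is at bounded distance from $q(h(c_i),s_i)$. These bounds depend only on $f$ and $\tf$.

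It remains to define the families. For a critical point $c\in\partial\Delta$, let $Y:=D(c,r_*)$, and let $\tilde Y\subset h(Y)$ be a half-disk at $h(c)$. Fix a small $\eta>0$. For large integers $a$, let $Z_a\subset Y$ and $\tilde Z_a\subset\tilde Y$ be the hyperbolic disks of a fixed large radius about $q(c,\eta^a)$ and $q(h(c),\eta^a)$. Lemma~\ref{lem:crit}(3) provides disjoint disks $O_a\subset Z_a$ in $f^{-1}(\Delta)\sm\Delta$, and likewise for $\tf$. Consider the sets
\[
\beta\bigl(Z_a\cap h^{-1}(\tilde Z_a)\bigr),
\]
where $\beta$ runs over all inverse branches of iterates of $f$ defined on $Y$. Each $h\circ\beta\circ h^{-1}$ is an inverse branch of an iterate of $\tf$ on $\tilde Y$. So Lemma~\ref{lem:sum}, with $N=1$, shows that this family is summable. For some $c$, infinitely many of its members contain $E_{n_0}$.
\end{proof}

\section{Proof of Main Theorem (A), (B)}\label{sec:AB}

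We apply Theorem~\ref{thm:cover} with $h=\mathrm{id}$.

\begin{proof}[Proof of (A)]
Sets of finite type are totally disconnected, and the diameters in a summable family tend to $0$. So every continuum in $K^*$ is a point. In particular, every bounded Fatou component is a bubble.

Let $X$ be a nest or an impression. It is a continuum in $K$. If $X\subset K^*$, it is a point. Otherwise some $f^n(X)$ meets $\partial\Delta$. This image lies in a nest or an impression, so it is a point by Theorem~\ref{thm:yang} or Corollary~\ref{cor:imp}, and again $X$ is a point. Thus all fibers are trivial, and $J$ is locally connected by Carath\'eodory's theorem.
\end{proof}

\begin{proof}[Proof of (B)]
The quasi-circle $\partial\Delta$ has zero area. By the Borel--Cantelli lemma, so does the set of points lying in infinitely many members of a summable family. Hence almost every point of $J$ is eventually mapped into one of the countably many sets of finite type. The support of an invariant line field on $J$ would meet one of them in positive area, contrary to Proposition~\ref{prop:finite}.
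\end{proof}

\section{Fatou trees and topological rigidity}\label{sec:trees}

\subsection{Combinatorial equivalence}

The hypothesis of (C) says that the critical points of two maps have the same addresses in a hierarchy of trees. We recall this hierarchy from \cite[Sections 7--8]{DY}. It enters only as the meaning of that hypothesis.

\smallskip\noindent
\emph{Blocks.} The hierarchy consists of invariant full continua $\overline\Delta=T_0\subset T_1\subset\dots\subset T_N=K$. The \emph{blocks of scale $n$} are $T_n$ and its iterated pullbacks. Each block $W\ne T_n$ is mapped onto a block by a covering that is branched only in the interior. The number of steps needed to reach $T_n$ is its \emph{generation}. Two blocks of scale $n$ meet in at most one point. Those joined to $T_n$ by a finite chain form a tree with root $T_n$, and $T_{n+1}$ is the closure of their union. By pulling back, every block of scale $n+1$ is the closure of a tree of blocks of scale $n$, called its \emph{vertices}.

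\smallskip\noindent
\emph{Roots and joints.} The \emph{joint} of a vertex other than the root is the point where it meets its parent. Let $W\ne T_{n+1}$ be a block of scale $n+1$ with joint $e$. Walk counterclockwise around $f(W)$ from $f(e)$ until first reaching the root of $f(W)$, and lift this walk starting at $e$. The lift ends on the \emph{root} of $W$, at the point that serves as the joint of this root. (If $f(e)$ disconnects $f(W)$, one walks around a part of $f(W)$ determined by $f(e)$ and the rooted tree.)

\smallskip\noindent
\emph{Addresses.} Fix a linearizing coordinate on $\overline\Delta$. Parametrize the boundary of each bubble $B\ne\Delta$ by $\R/\Z$ so that the first landing map to $\partial\Delta$ is $t\mapsto d_Bt$ and the joint lies in $[0,1/d_B)$. The address of a point of $\partial B$ in $\overline B$ is its parameter. In a block of higher scale, follow the path of vertices from the root to the given point. List, for each vertex, the address in that vertex of the point where the path leaves it or ends. Blocks receive addresses in the same way, and a point inside a bubble has the address of the bubble.

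\begin{defn}[Combinatorial equivalence \cite{DY}]
The maps $f$ and $\tf$ are \emph{combinatorially equivalent} if they have the same degree and rotation number, their critical points have the same addresses, and the critical points inside bubbles have the same conformal positions.
\end{defn}

\begin{rem}[Conventions]\label{rem:conv}
Critical points are counted with multiplicity. If several vertices are attached at one point, an address specifies one of them by cyclic order. If a preimage can be divided into blocks in several ways, the same rule, in terms of roots and cyclic order, is used for both maps.

As in \cite{DY}, the condition on conformal positions expresses that the dynamics on bubbles is conformally the same. Precisely, for corresponding critical bubbles the identification of boundary parameters extends conformally. This is automatic under the Fatou normalization of \cite{DY}, where captured critical orbits land at $0$, since the landing maps are then power maps. In general the landing points in $\Delta$ determine these coverings up to finitely many choices. The choice is a conformal invariant and is part of the data.
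\end{rem}

\subsection{Lifting along the trees}

Let $f$ and $\tf$ be combinatorially equivalent. An \emph{isomorphism} between unions of blocks is a homeomorphism that preserves blocks, roots and the cyclic order of branches at each point. We also require it to be conformal on each bubble and to commute there with the first landing maps to $\Delta$ and $\tilde\Delta$, identified by the linearizing coordinates. An isomorphism that also preserves joints preserves addresses.

By (A), the set $K$ is full and locally connected. So after removing a large finite subtree from a tree of blocks, all remaining branches are small. Indeed, each of their points is joined to the subtree by a small arc in $K$, and this arc must pass through the point where the branch is attached. The same holds for $\tf$. Hence compatible isomorphisms between all vertices of two trees extend to a homeomorphism of the closures.

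\begin{lem}[Lifting lemma]\label{lem:lift}
Let $W\ne T_n$ and $\tilde W$ be blocks of scale $n$ with the same address, and let $e$ and $\tilde e$ be their joints. Let $h\colon f(W)\to\tf(\tilde W)$ be an isomorphism with $h(f(e))=\tf(\tilde e)$. Then there is an address-preserving isomorphism $h'\colon W\to\tilde W$ with $\tf\circ h'=h\circ f$ and $h'(e)=\tilde e$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, the two bubbles contain equally many critical points, so the boundary coverings have equal degrees. Lift $h$ on the boundary so that $e$ goes to $\tilde e$. This lift preserves parameters. It extends conformally: as $\tf^{-1}\circ h\circ f$ if the degree is one, and by Remark~\ref{rem:conv} otherwise.

Let $n\ge1$. The map $h$ matches the walks in $f(W)$ and $\tf(\tilde W)$ that define the roots of $W$ and $\tilde W$. So the inductive hypothesis applies to these roots and defines $h'$ there.

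Now move outward along the tree. Let $y$ be a boundary point of a vertex on which $h'$ is defined. The maps $f|_W$ and $\tf|_{\tilde W}$ are local homeomorphisms at $y$ and $h'(y)$. Thus $h$ matches the vertices through $y$ with those through $h'(y)$, in cyclic order. Matched children have the same address, so the inductive hypothesis extends $h'$ to them. This defines $h'$ on all vertices, and then on $W$.

Finally, $h'$ matches the endpoints of the two lifted walks. By uniqueness of lifts it matches their starting points, so $h'(e)=\tilde e$.
\end{proof}

\begin{thm}[Topological rigidity]\label{thm:top}
There is an admissible conjugacy from $f$ to $\tf$.
\end{thm}

\begin{proof}
We construct address-preserving isomorphisms $h\colon T_n\to\tilde T_n$ that conjugate the dynamics. On $T_0$ we use the linearizing coordinates. Given $h$ on $T_n$, let $S_k$ be the union of the vertices of $T_{n+1}$ within $k$ steps of the root $T_n$. This set is forward invariant. Suppose that $h$ has been defined on $S_k$.

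Let $y\in S_k\cap J$. Its orbit stays in $S_k$, where $h$ preserves addresses. So for every $m$, the local degree of $f^m$ at $y$ equals that of $\tf^m$ at $h(y)$. Near $y$, the blocks of generation at most $m$ form the set $f^{-m}(T_n)$. Hence the branches of $\tf^{-m}\circ h\circ f^m$ that extend $h$ match the blocks through $y$ with those through $h(y)$. This matching respects cyclic order and the dynamics.

Treat the vertices $W$ at distance $k+1$ from the root in order of increasing generation. The image $f(W)$ lies in $S_{k+1}$ and has smaller generation, so $h$ is already defined on it. Lemma~\ref{lem:lift} extends $h$ to $W$. This defines $h$ on every $S_k$, hence on $T_{n+1}$, and finally on $K$.

Since $h\colon K\to\tilde K$ preserves all cyclic orders, it lifts through the Carath\'eodory loops to an orientation-preserving homeomorphism of the circle of angles. The lift commutes with $t\mapsto dt$, so it is a rotation. The same rotation in B\"ottcher coordinates extends $h$ to the basin of infinity.
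\end{proof}

\section{Proof of Main Theorem (C)}\label{sec:C}

By Theorem~\ref{thm:top}, it remains to prove the following.

\begin{thm}[Conformal rigidity]
Every admissible conjugacy $h$ is affine.
\end{thm}

\begin{proof}
Call a Borel set $A$ \emph{tame} if $h$ coincides on $A$ with a quasiconformal map $\Phi$ defined near $A$, with $\bar\partial\Phi=0$ almost everywhere on $A$. Call $A$ \emph{thin} if there is a summable family that covers each of its points infinitely often. Thin sets have zero area.

The basin of infinity is tame. So is $\overline\Delta$, because a conformal map between quasi-disks extends quasiconformally to the plane. Sets of finite type are tame by Proposition~\ref{prop:finite}. Away from the critical points of $f^n$ we have locally $h=\tf^{-n}\circ h\circ f^n$, where the outer maps are conformal and bi-Lipschitz. So the preimage of a tame or thin set under $f^n$ is a countable union of such sets. By Theorem~\ref{thm:cover}, applied to points, $\C$ is a union of countably many thin sets and countably many tame sets $A_j$. We may take the $A_j$ disjoint. Let $\Phi_j$ be the corresponding maps.

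Put $\sigma:=|\partial\Phi_j|$ on $A_j$, and $\sigma:=0$ elsewhere. Almost everywhere on $A_j$, the function $\sigma^2$ is the Jacobian of $\Phi_j$. Hence $\int_Q\sigma^2\le\area h(Q)$ for every square $Q$, and $\sigma\in L^2_{\mathrm{loc}}$.

For a summable family, integration over horizontal lines $\ell$ gives
\[
\int\sum_{\overline X\cap\ell\ne\varnothing}\diam h(X)\,d\ell\le\sum_X\diam X\cdot\diam h(X)<\infty.
\]
So for almost every $\ell$, the intersection of $\ell$ with each of our thin sets is mapped by $h$ to a set of zero length. Also, for almost every $\ell$, all the $\Phi_j$ are locally absolutely continuous on $\ell$. For a segment $[a,b]$ of such a line, and with $\mathcal H^1$ denoting length,
\[
|h(b)-h(a)|\le\mathcal H^1\bigl(h([a,b])\bigr)\le\sum_j\mathcal H^1\bigl(\Phi_j(A_j\cap[a,b])\bigr)\le\int_{[a,b]}\sigma.
\]
The same holds for vertical lines. Thus $h\in W^{1,2}_{\mathrm{loc}}$.

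The derivatives of $h$ agree with those of $\Phi_j$ almost everywhere on $A_j$, and the $A_j$ cover almost all of $\C$. So $\bar\partial h=0$ almost everywhere. By Weyl's lemma, $h$ is a holomorphic homeomorphism of $\C$, and hence affine.
\end{proof}

\end{document}
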